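\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{Span}

\title{On Diagonal and Separating Coordinates for Symmetric Spaces of Rank~1:
A Proof by the Jacobi Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Extending work of Gauduchon and Moroianu, Bolsinov, Dullin, Matveev and
Nikolayevsky proved that a rank~1 symmetric space of non-constant curvature has
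no diagonal coordinates, that it has separating coordinates only if it is
$\C P^n$ or $\C H^n$, and that in this case exactly $n$ of the coordinates are
ignorable. We give a short proof of all these statements, based on the
eigenspaces of the Jacobi operator. It needs no classification of totally
geodesic submanifolds or of abelian subalgebras, no theory of polar actions,
and no computation with quaternions, octonions or matrix Lie algebras.
\end{abstract}

\section{Introduction}

A Riemannian symmetric space of rank~1 either has constant curvature or is, up
to scaling, one of the following projective spaces and their hyperbolic duals:
\[
  \C P^n,\quad \HH P^n,\quad \OO P^2,
  \qquad\qquad
  \C H^n,\quad \HH H^n,\quad \OO H^2 .
\]
Here and below $n\ge2$. Bolsinov, Dullin, Matveev and Nikolayevsky \cite{BDMN}
determined which rank~1 spaces have local coordinates that diagonalize the
metric, and which have local coordinates that separate the geodesic
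Hamilton--Jacobi equation. The table shows their answer. Our theorems are
numbered as in the arXiv version of \cite{BDMN}.
\begin{center}
\begin{tabular}{c|c|c}
 & diagonal coordinates & separating coordinates \\ \hline
constant curvature & exist & exist (classical) \\
$\C P^n$, $\C H^n$ & none (Theorem~\ref{th:diag}) &
   always $n$ ignorable ones (Theorem~\ref{th:complex}) \\
$\HH P^n$, $\HH H^n$, $\OO P^2$, $\OO H^2$ & none (Theorem~\ref{th:diag}) &
   none (Theorem~\ref{th:nosep})
\end{tabular}
\end{center}
The purpose of this paper is to prove Theorems~\ref{th:diag}--\ref{th:complex}
in full by a simpler argument.

The existing proof goes through the spaces one at a time. Gauduchon and
Moroianu \cite{GM} excluded diagonal coordinates on $\C P^n$ with $n\ge3$, on
$\C P^2$ and on $\HH P^n$, by three different arguments. In \cite{BDMN} these
are carried over to the duals, and the Cayley planes are treated with the
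octonionic formula for the curvature tensor \cite{BG}. For separating
coordinates, the case of $\C P^2$ is due to Boyer, Kalnins and Winternitz
\cite{BKW}. The general proof in \cite{BDMN} starts from Wolf's classification
of totally geodesic submanifolds \cite{Wolf}. The quaternionic spaces are then
handled by Gray's theorem on quaternionic submanifolds \cite{Gray}, and
$\OO P^2$ by a dimension count. The plane $\OO H^2$ requires a criterion from
the theory of polar actions \cite{Gorodski} and a computation in a triality
model of its isometry algebra \cite{Kollross}. The complex spaces require the
same criterion, a bound taken from the classification of maximal abelian
subalgebras of $\mathfrak{su}(n,1)$ \cite{ORWZ}, and a matrix computation when
$n=2$.

None of these results is assumed here. Like \cite{BDMN}, we start from the
classical normal form of a separable metric (Theorem~\ref{th:normal}). Our main
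tool is the fact that the Jacobi operator has the eigenvalues $1$ and $4$, up
to sign and scaling. One consequence of this fact (Lemma~\ref{l:I}) excludes
diagonal coordinates on all the quaternionic and octonionic spaces in a few
lines, and a single test vector excludes them on all the complex spaces. For
separating coordinates, the reflection in the ignorable variables leaves two
possibilities (Lemma~\ref{l:block}). In the first, the orbits of the ignorable
variables are flat and minimal, which the sign of the curvature forbids. In the
second, Lemma~\ref{l:I} forces the space to be complex and the orbits to be
Lagrangian.

Several ideas are borrowed. The curvature obstruction \eqref{eq:obstruction} to
diagonal coordinates is due to DeTurck and Yang \cite{DY}. The plan of showing
that the complex structure has a constant matrix in the coordinate frame, and
then using that it is parallel, is the one followed for $\C P^2$ in \cite{GM};
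we shorten its execution and apply it to every $n$. The use of
Theorem~\ref{th:diag} on the totally geodesic leaves of a separating system
comes from \cite{BDMN}. Lemma~\ref{l:I} is a fragment of the well-known
Clifford structure of rank~1 curvature tensors, and deriving that structure
from the Jacobi operator is the approach of Chi \cite{Chi}. The reflection is
familiar from stationary axisymmetric space-times, and our proof of minimality
imitates the usual one for complex submanifolds of a K\"ahler manifold.

\section{Separating coordinates and the Jacobi operator}\label{s:prelim}

Local coordinates $y_1,\dots,y_N$ on a Riemannian manifold are
\emph{separating} if the equation
$\frac12\sum g^{ij}\,\partial_iW\,\partial_jW=\lambda_1$ has a solution
$W=\sum_i W_i(y_i,\lambda_1,\dots,\lambda_N)$ with
$\det(\partial^2W/\partial y_i\partial\lambda_j)\neq0$. Two such systems are
\emph{equivalent} if they separate the same solution. The following classical
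result holds for any positive definite metric.

\begin{theorem}[\cite{BF}, \cite{Benenti}, \cite{KM}]\label{th:normal}
A separating coordinate system is locally equivalent to a separating system
$(x_1,\dots,x_m,t_1,\dots,t_r)$, with $m,r\ge0$ and $m+r=N$, in which
\begin{equation}\label{eq:normal}
  g=\sum_{\alpha=1}^m a_\alpha(x)^2\,dx_\alpha^2
    +\sum_{i,j=1}^r h_{ij}(x)\,dt_i\,dt_j ,
\end{equation}
and $x_1,\dots,x_m$ are separating (St\"ackel) coordinates for the metric
$\sum a_\alpha^2\,dx_\alpha^2$.
\end{theorem}

As in \cite{BDMN}, separating coordinates are always taken in this form, and
the \emph{ignorable} coordinates are by definition $t_1,\dots,t_r$. All
coordinate domains are taken to be boxes.

From now on $M$ denotes $\K P^n$ or $\K H^n$, where $\K=\C,\HH$ or $\OO$. Put
$d=\dim_\R\K$, so that $N=\dim M=dn>d$. Let $\eps=1$ in the projective case and
$\eps=-1$ in the hyperbolic case, and scale the metric so that the sectional
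curvature ranges from $\eps$ to $4\eps$. To treat both signs together we write
\[
  R(X,Y)=\eps\bigl([\nabla_X,\nabla_Y]-\nabla_{[X,Y]}\bigr).
\]
Besides $\nabla R=0$, we use the standard description of the Jacobi operator
(see \cite[Chapter~3]{Besse} or \cite{Chi}; dual spaces have the same $R$).
Call the tangent spaces of the projective or hyperbolic $\K$-lines in $M$
simply \emph{lines}. They have real dimension $d$, every tangent vector
$X\neq0$ lies in exactly one line $L_X$, and
\begin{equation}\label{eq:jacobi}
  R(Y,X)X=|X|^2\,(Y+3\pi_XY)\qquad\text{for all } Y\perp X,
\end{equation}
where $\pi_X$ is the orthogonal projection onto $L_X$. This formula also shows
that $\pi_X$ depends continuously on $X\ne0$. If $\K=\C$, then
$L_X=\Span(X,JX)$, where $J$ is the parallel complex structure, and
\begin{equation}\label{eq:FS}
  R(X,Y)Z=\ip YZ X-\ip XZ Y+\ip{JY}{Z}JX-\ip{JX}{Z}JY-2\ip{JX}{Y}JZ .
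\end{equation}

The next lemma provides a substitute for $J$ which is available for every $\K$.

\begin{lemma}\label{l:I}
Let $X,Z$ be orthonormal vectors in a line $L$, and let $I$ be the
skew-symmetric operator $\frac12R(Z,X)$.
\begin{itemize}
\item[\rm(a)] If $Y\perp X,Z$, then $IY=R(Z,Y)X=-R(X,Y)Z$.
\item[\rm(b)] If $Y\perp L$ and $Y\neq0$, then
  $0\neq IY\in L_Y\subset L^\perp$. Consequently $I(L^\perp)=L^\perp$ and
  $\ker I\subset L$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The vectors $X$, $Z$ and $X+Z$ lie in the same line. Writing
\eqref{eq:jacobi} for each of them and subtracting, we get
$R(Z,Y)X=-R(X,Y)Z$. The Bianchi identity $2IY=R(Z,Y)X-R(X,Y)Z$ gives the claim.

(b) Let $|Y|=1$. For each unit $V\in L$ we have
$1+3|\pi_YV|^2=\ip{R(V,Y)Y}{V}=\ip{R(Y,V)V}{Y}=1$, so $L_Y\perp L$. By
\eqref{eq:jacobi} and (a), for every $s\in\R$,
\[
  (1+s^2)(Z+3\pi_{Y+sX}Z)=R(Z,Y+sX)(Y+sX)=Z+3s\,IY+4s^2Z .
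\]
Thus $(1+s^2)\,\pi_{Y+sX}Z=s(IY+sZ)$, and so $IY+sZ\in L_{Y+sX}$ for $s\neq0$.
Letting $s\to0$ gives $IY\in L_Y$. If $IY$ were zero, then $s=1$ would give
$Z\in L_{Y+X}$, hence $L_{Y+X}=L$ and $Y\in L$, which is false. So $I$ maps
$L^\perp$ injectively into itself, hence onto itself, and
$\ker I=(\operatorname{im}I)^\perp\subset L$.
\end{proof}

\section{Nonexistence of diagonal and of separating coordinates}\label{s:non}

\begin{theorem}[\cite{GM}, \cite{BDMN}]\label{th:diag}
The metric of a rank~1 Riemannian symmetric space is diagonal in some local
coordinates if and only if its sectional curvature is constant.
\end{theorem}

\begin{proof}
A metric of constant curvature is locally conformally flat, so it has diagonal
coordinates. It remains to reach a contradiction from the assumption that
$g=\sum a_i^2\,dx_i^2$, with $a_i>0$, on a box in $M$. Put
$e_i=a_i^{-1}\partial_i$ and $\nabla_i=\nabla_{\partial_i}$. The Christoffel
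formulas give $\nabla_ie_j=a_j^{-1}(\partial_ja_i)\,e_i$ for $i\neq j$. Hence,
if $Z$ is a combination of $e_3,\dots,e_N$ with constant coefficients, then
\[
  \nabla_1e_2=p\,e_1,\qquad \nabla_2e_1=q\,e_2,\qquad
  \nabla_1Z=u\,e_1,\qquad \nabla_2Z=v\,e_2
\]
for some functions $p,q,u,v$, and therefore
\begin{equation}\label{eq:obstruction}
  \eps a_1a_2\,R(e_1,e_2)Z=\nabla_1(v\,e_2)-\nabla_2(u\,e_1)\in\Span(e_1,e_2).
\end{equation}
In particular $R(e_1,e_2)Z\in\Span(e_1,e_2)$ for every tangent vector
$Z\perp e_1,e_2$. The same holds for any other pair of indices.

\smallskip
\emph{Let $d>2$.} At a fixed point put $X=e_1$. Some vector of the frame, say
$Y=e_2$, is not in $L_X$. Since $d>2$, there is a unit $Z\in L_X$ orthogonal to
$X$ and $Y$. By Lemma~\ref{l:I}(a) and \eqref{eq:obstruction}, the vector
$IY=-R(X,Y)Z$ lies in $\Span(X,Y)$. It is orthogonal to $Y$ because $I$ is
skew-symmetric, and to $X$ because it equals $R(Z,Y)X$. So
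$Y\in\ker I\subset L_X$, a contradiction.

\smallskip
\emph{Let $d=2$.} Put $c=\ip{Je_1}{e_2}$ and $Z=Je_2+c\,e_1$. Then $Z$ is
orthogonal to $e_1$, $e_2$ and $Je_1$, and \eqref{eq:FS} gives
\begin{equation}\label{eq:test}
  R(e_1,e_2)Z=(1-c^2)Je_1-2c\,JZ=(1-3c^2)Je_1+2c\,e_2 .
\end{equation}
By \eqref{eq:obstruction}, at each point either $c^2=\frac13$ or
$Je_1=\pm e_2$. This applies to every pair of indices, so the continuous
functions $\ip{Je_i}{e_j}$ take finitely many values and are constant. In
particular $Z$ has constant coefficients in the frame. As $N\ge4$, we may
number the frame so that $Je_1\neq\pm e_2$. Then $c^2=\frac13$.

We now find $u$ and $v$ for this $Z$. The vector
$\nabla_1Z=p\,Je_1+c\,\nabla_1e_1$ is orthogonal to $e_1$, so $u=0$. From
$0=\partial_2\ip{Je_1}{Z}=q(1-c^2)+vc$ we get $v=-2cq$. Substituting these
values and \eqref{eq:test} into \eqref{eq:obstruction} and dividing by $2c$, we
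obtain
\[
  \eps a_1a_2\,e_2=-(\partial_1q)\,e_2-pq\,e_1 .
\]
Thus $pq=0$ and $\partial_1q\neq0$ everywhere. Exchanging the indices $1$ and
$2$ shows that $\partial_2p\neq0$ everywhere too. But $\partial_1q\ne0$ implies
that $q\neq0$ on some nonempty open set, and there $p$ vanishes identically.
This is a contradiction.
\end{proof}

The two remaining theorems both follow from the next lemma. For a metric
\eqref{eq:normal}, we call $\cH=\Span(\partial_{x_\alpha})$ and
$\cV=\Span(\partial_{t_i})$ the \emph{horizontal} and the \emph{vertical}
distribution. We call the submanifolds $t=\mathrm{const}$ \emph{leaves}, and
the submanifolds $x=\mathrm{const}$ \emph{orbits}. The orbits are flat. If $X$
is a horizontal field whose components do not depend on $t$, and $U$ is
vertical, then the Christoffel formulas give
\begin{equation}\label{eq:shape}
  \nabla_UX=S_XU,\qquad\text{where }\
  S_X=\tfrac12\,h^{-1}X(h)\colon\cV\to\cV .
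\end{equation}
The operator $S_X$ is symmetric; up to sign, it is the shape operator of the
orbit.

\begin{lemma}\label{l:block}
If the metric of $M$ has the form \eqref{eq:normal} on a box, then $\K=\C$,
$m=r=n$, $J\cH=\cV$, and the leaves are totally geodesic of constant curvature
$\eps$.
\end{lemma}

\begin{proof}
We have $m\ge1$ because $M$ is not flat, and $r\ge1$ by Theorem~\ref{th:diag}.
The leaf $t=t^0$ is the fixed point set of the local isometry
$(x,t)\mapsto(x,2t^0-t)$. Hence the leaves are totally geodesic, and at each
point the map $\sigma$, equal to $1$ on $\cH$ and to $-1$ on $\cV$, preserves
$R$.

Let $X\neq0$ be horizontal. Then $\sigma$ commutes with $R(\cdot,X)X$. By
\eqref{eq:jacobi} it preserves $L_X$ and $L_X^\perp$, so each of these spaces
is the sum of its horizontal and its vertical part. The integer
\[
  k=\dim(L_X\cap\cH)=\tfrac12\bigl(d+\tr(\sigma\pi_X)\bigr)
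\]
is a continuous function on the projectivization of the bundle $\cH$. It
therefore depends neither on $X$ nor on the point.

\smallskip
\emph{Suppose that $k=d$.} We show that the orbits are minimal. Given a unit
horizontal vector $Z$, choose a unit $X\in L_Z$ orthogonal to it, and put
$I=\frac12R(Z,X)$. As $L_Z\subset\cH$, the vector $X$ is horizontal and
$\cV\subset L_Z^\perp$. So $I$ commutes with $\sigma$, and by
Lemma~\ref{l:I}(b) it restricts to an invertible skew-symmetric operator on
$\cV$. In particular $r\ge2$.

Extend $X$ and $Z$ with constant components. Translations in $t$ are
isometries, so $4Z=R(Z,X)X$ along the whole orbit. Differentiate this identity
in a vertical direction $U$, using $\nabla R=0$, \eqref{eq:shape},
\eqref{eq:jacobi} and Lemma~\ref{l:I}(a):
\[
  4S_ZU=R(S_ZU,X)X+R(Z,S_XU)X+R(Z,X)S_XU=S_ZU+3IS_XU .
\]
Hence $S_Z=IS_X$ is the product of a skew-symmetric and a symmetric operator,
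and $\tr S_Z=0$. So all the orbits are minimal.

If $\eps=-1$, this contradicts their flatness: by the Gauss equation, a minimal
submanifold of dimension at least $2$ in a space of negative sectional
curvature has negative scalar curvature. If $\eps=1$, take a geodesic in a leaf,
with unit velocity $X$, and put $S=S_X$. Along this geodesic $\cV$ is parallel,
and each Killing field $U=\partial_{t_i}$ satisfies both $U'=SU$ and the Jacobi
equation $U''=-R(U,X)X=-U$. Thus $S'+S^2=-\mathrm{id}$. Since $\tr S\equiv0$,
we get $\tr S^2=-r<0$, which is impossible for a symmetric operator.

\smallskip
\emph{Therefore $k<d$.} At an arbitrary point, take a unit horizontal $X$ and a
unit vertical $Z\in L=L_X$. The operator $R(Z,X)$ anticommutes with $\sigma$
and maps $L^\perp$ bijectively onto itself, by Lemma~\ref{l:I}(b). Hence
\begin{equation}\label{eq:half}
  \dim(L^\perp\cap\cH)=\dim(L^\perp\cap\cV)=\tfrac12(N-d)>0 .
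\end{equation}
Choose a unit horizontal $Y\perp L$. The leaf through our point has dimension
at least $2$, and being totally geodesic, it is locally symmetric with nowhere
vanishing sectional curvature. So it is locally a symmetric space of rank~1.
Its metric is diagonal, so its curvature is constant by Theorem~\ref{th:diag},
and the plane $\Span(X,Y)$ shows that the constant is $\eps$. A plane contained
in a line has curvature $4\eps$ and so cannot be horizontal. Thus $k=1$.

If $d>2$, then $L$ contains two orthonormal vertical vectors $Z,Z'$. The
operator $R(Z,Z')$ commutes with $\sigma$, so $R(Z,Z')Y$ is horizontal. It is
orthogonal to $Y$, and by Lemma~\ref{l:I}(b) it is a nonzero vector of $L_Y$.
This contradicts $k=1$. Hence $d=2$. Now $k=1$ means that $J\cH\subset\cV$, and
\eqref{eq:half} gives $m=r=n$.
\end{proof}

\begin{theorem}[\cite{BDMN}]\label{th:nosep}
There are no local separating coordinates, orthogonal or not, on $\HH P^n$ and
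$\HH H^n$ with $n\ge2$, on $\OO P^2$, or on $\OO H^2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:normal}, separating coordinates bring the metric to the form
\eqref{eq:normal}. By Lemma~\ref{l:block}, this requires $\K=\C$.
\end{proof}

\section{Ignorable coordinates on
\texorpdfstring{$\C P^n$ and $\C H^n$}{CPn and CHn}}\label{s:complex}

Let $\mathfrak g=\mathfrak{su}(n+1)$ for $\C P^n$, and
$\mathfrak g=\mathfrak{su}(n,1)$ for $\C H^n$. Recall that the Killing fields
on a connected open subset of either space are the restrictions of the elements
of $\mathfrak g$. In particular, they are holomorphic.

\begin{theorem}[\cite{BDMN}]\label{th:complex}
Every separating coordinate system on $\C P^n$ or $\C H^n$, $n\ge2$, has
exactly $n$ ignorable coordinates $t_1,\dots,t_n$. The Killing fields
$\partial_{t_1},\dots,\partial_{t_n}$ span a maximal abelian subalgebra of
$\mathfrak g$. Each leaf is an open part of a totally geodesic, totally real
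$\R P^n\subset\C P^n$ or $H^n\subset\C H^n$, of constant curvature $1$ or $-1$
respectively, and $x_1,\dots,x_n$ are separating coordinates for its metric.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:block}, $r=n$, the leaves are totally geodesic of curvature
$\eps$, and $J\cH=\cV$. The last property says that an orthonormal basis of
$\cH$ is a unitary basis of the tangent space. The isometry group is transitive
on unitary bases, and a totally geodesic submanifold is determined by one
tangent space. So each leaf is congruent to an open part of the standard
$\R P^n$ or $H^n$. The coordinates $x_\alpha$ are separating on it by
Theorem~\ref{th:normal}.

To prove maximality, let $\xi\in\mathfrak g$ commute with all
$\partial_{t_i}$. Its components then depend only on $x$. Write
$\xi=X+\sum_j f_j(x)\,\partial_{t_j}$ with $X$ horizontal. The mixed components
of the Killing equation read $\sum_j h_{ij}\,\partial f_j/\partial x_\alpha=0$.
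So the $f_j$ are constant, and $X$ is a Killing field too. The operator
$\nabla X$ is skew-symmetric, while on $\cV$ it equals the symmetric operator
$S_X$, by \eqref{eq:shape}. Hence it vanishes on $\cV$. Since $X$ is
holomorphic, $\nabla X$ commutes with $J$, so it vanishes on $J\cV=\cH$ as
well. Thus $X$ is parallel, $R(\cdot,X)X=0$, and $X=0$ by \eqref{eq:jacobi}. We
conclude that $\xi$ is a constant linear combination of the $\partial_{t_i}$.
\end{proof}

\section{Conclusion}

We have recovered the three theorems of \cite{BDMN}, and with them the
nonexistence results of \cite{GM}, from the normal form \eqref{eq:normal} and
the curvature formulas \eqref{eq:jacobi} and \eqref{eq:FS}. The quaternionic
and octonionic spaces never have to be distinguished. They fail to have
diagonal coordinates and separating coordinates for the same reason: a line has
dimension greater than $2$, which leaves room for one more application of
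Lemma~\ref{l:I}.

As observed in \cite{BDMN}, Theorem~\ref{th:complex} shows that the list of
separating systems on $\C P^n$ given in \cite{BKW} is complete. The explicit
description of all separating systems on $\C H^n$ for $n\ge4$, left open in
\cite{BDMN}, is not addressed here.

\end{document}
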